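\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\jj}{\mathfrak j}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\vel}{\operatorname{vel}}

\begin{document}

\title{Singularities of Kac--Moody flag ind-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

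\begin{abstract}
We study the flag ind-varieties $G/P$ attached to an arbitrary generalized Cartan matrix over an algebraically closed
field of arbitrary characteristic. We show that, if $G/P$ is infinite-dimensional, then no nonempty open subset of it is
a direct limit of smooth varieties. In fact, every point is the cusp of a cuspidal cubic which lies on no smooth
subvariety. In characteristic zero we also determine the curve singularities all of whose morphisms to $G/P$ factor
through smooth germs: they are the seminormal ones.

2020 Mathematics Subject Classification: 14M15, 17B67, 20G44.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A theorem of Fishel, Grojnowski and Teleman \cite[Theorem 5.4]{FGT} says that the loop Grassmannian of a complex simple
group, although homogeneous, is singular: it is not locally an increasing union of smooth varieties. This contrasts with
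the earlier theorem of Shafarevich that ind-groups in characteristic zero are smooth in an infinitesimal sense, see
\cite{Sh} and \cite[\S4.3]{Ku}. The proof in \cite{FGT} computes the Dolbeault cohomology of the loop Grassmannian by
means of the strong Macdonald conjecture and finds that Hodge decomposition fails. More recently, Furter and Kraft showed
that the automorphism group of the affine plane is not a direct limit of smooth varieties either
\cite[Corollary 14.1.2]{FK}.

The loop Grassmannian is a flag ind-variety of an affine Kac--Moody group, so the problem arises of deciding which
Kac--Moody flag ind-varieties are locally direct limits of smooth varieties. The method of \cite{FGT} depends on the
realization of the group by loops and on Hodge theory. Kac--Moody groups of indefinite type have no known realization of
this kind, and we are not aware of an answer in the literature for any of them.

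We solve this problem completely. Theorem \ref{main} in Section \ref{sec5} shows that every infinite-dimensional
Kac--Moody flag ind-variety $G/P$ is singular at each of its points. The Cartan matrix need not be symmetrizable, $P$
need not be of finite type, and the characteristic is arbitrary. The singularity is detected by a single cuspidal cubic.
In characteristic zero, Theorem \ref{main} also lists all curve singularities which detect it. As corollaries we obtain
the corresponding statements for $C^\infty$-submanifolds, for Kac--Moody groups, and for Cartan matrices of infinite
rank.

Theorem \ref{main} rests on Theorem \ref{chain} of Section \ref{sec4}. There we attach to an arc in $G/P$ a
\emph{velocity}, which is a finer invariant than its tangent vector. We show that, for arcs lying on a smooth
subvariety, the velocity depends linearly on the tangent vector. It then suffices to find an arc with zero tangent vector
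and nonzero velocity. Velocities take values in an extension of the adjoint module, which we construct in Section
\ref{sec3}.

This extension has several predecessors. For loop algebras its prototype is the central Leibniz extension by K\"ahler
differentials of Loday and Pirashvili \cite{LP}; the same differentials appear in van der Kallen's computation of $K_2$
of the dual numbers \cite{vdK}. In indefinite type there is no such central extension, by a theorem of Gao \cite{G}, and
the Lie algebra acts nontrivially on the kernel of ours. Related extensions of the adjoint module of over-extended
algebras were found by Cederwall and Palmkvist \cite{CP}. The idea of comparing a Cartan matrix with an entrywise smaller
one is taken from Marquis \cite{M2}.

\section{Preliminaries}\label{sec2}

\subsection{Notation and conventions}
The ground field $k$ is algebraically closed, and $\N=\{0,1,2,\dots\}$. Varieties, in particular curves, are reduced but
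may be reducible. An ind-variety $\mathbf Y$ is the direct limit of a chain of closed embeddings of varieties $Y_n$. A
morphism from a noetherian $k$-scheme to $\mathbf Y$ is a morphism to some $Y_n$; thus
$\mathbf Y(R)=\bigcup_nY_n(R)$. We put $S_d=k[[y_1,\dots,y_d]]$. If $N_\Z$ is a lattice in a rational vector space $N$,
then $N_R=N_\Z\otimes R$.

\begin{definition}\label{hull}
A morphism $f$ from a variety $Z$ to $\mathbf Y$ \emph{has a smooth hull} at a closed point $z$ if the induced element
of $\mathbf Y(\widehat{\cO}_{Z,z})$ is the image of some $F\in\mathbf Y(S_d)$ under a local $k$-homomorphism
$S_d\to\widehat{\cO}_{Z,z}$. If some such $f$ has no smooth hull at $z$, we say that $\mathbf Y$ is \emph{singular} at
$f(z)$.
\end{definition}

If $f$ factors near $z$ through a smooth variety, then it has a smooth hull at $z$. Hence no neighbourhood of a singular
point is a direct limit of smooth varieties. Note also that composing with a morphism $\mathbf Y\to\mathbf Y'$ preserves
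the existence of a smooth hull.

\subsection{Kac--Moody algebras}
General references for this subsection and the next are \cite{K}, \cite{T} and \cite[Chapter 7]{M1}.
Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix, with $I$ finite. Let $\g$ be the Lie algebra
over $\Q$ with generators $e_i,f_i,h_i$, subject to the relations
\begin{equation}\label{rel}
[h_i,h_j]=0,\quad [h_i,e_j]=a_{ij}e_j,\quad [h_i,f_j]=-a_{ij}f_j,\quad [e_i,f_j]=\delta_{ij}h_i
\end{equation}
and to the vanishing of the Serre elements
$$
E_{ij}=(\operatorname{ad}e_i)^{1-a_{ij}}e_j,\qquad F_{ij}=(\operatorname{ad}f_i)^{1-a_{ij}}f_j\qquad(i\ne j).
$$
The relations (\ref{rel}) alone imply
\begin{equation}\label{serre}
[e_l,F_{ij}]=[f_l,E_{ij}]=0\quad\text{for all }l\in I.
\end{equation}
We have $\g=\n^-\oplus\h\oplus\n^+$, and $\n^-$ is presented by the generators $f_i$ and the relations $F_{ij}=0$. Put
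$\bb=\h\oplus\n^+$. The algebra $\g$ is graded by $Q=\bigoplus\Z\alpha_i$, and $\langle\alpha_j,h_i\rangle=a_{ij}$. We
write $Q_+=\sum\N\alpha_i$ and denote by $W=\langle s_i\rangle$ the Weyl group. The height of $\pm\nu$, for
$\nu\in Q_+$, is the sum of the coefficients of $\nu$.

Let $\cU=\cU^-\otimes\cU^0\otimes\cU^+$ be Tits' $\Z$-form of the enveloping algebra of $\g$. The rings $\cU^-$ and
$\cU^+$ are generated by the divided powers $f_i^{(n)}$ and $e_i^{(n)}$ respectively. The lattice $\g_\Z=\g\cap\cU$ is
stable under the adjoint action of $\cU$. Its part of degree $0$ is $\bigoplus\Z h_i$. For a real root $\alpha$ we choose
a generator $e_\alpha$ of its part of degree $\alpha$, with $e_{\alpha_i}=e_i$ and $e_{-\alpha_i}=f_i$. All divided
powers of $e_\alpha$ lie in $\cU$.

For $\lambda\in\N^I$, let $L(\lambda)$ be the maximal integrable quotient of the Verma module with highest vector
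$v_\lambda$, where $h_iv_\lambda=\lambda_iv_\lambda$. Thus
\begin{equation}\label{L}
L(\lambda)=U(\n^-)\Big/\sum_iU(\n^-)f_i^{\lambda_i+1}.
\end{equation}
We grade it by $Q$, with $v_\lambda$ in degree $0$, and use the $\cU$-stable lattice $L_\Z(\lambda)=\cU^-v_\lambda$.

\subsection{Kac--Moody groups}\label{groups}
For a field $K\supset k$, let $G(K)$ be Tits' minimal Kac--Moody group of simply connected type. It is generated by
elements $x_\alpha(t)$, for real roots $\alpha$ and $t\in K$, and by the torus $T(K)$, which is generated by the elements
$t^{h_i}$, $t\in K^\times$. Each of its defining relations is of one of the following three kinds (see also
\cite[\S2.4]{M2}).
\begin{itemize}
\item[(R1)] The additivity of $x_\alpha$, and the expression of $[x_\alpha(t),x_\beta(t')]$ as a product of root elements
for roots in $\N\alpha+\N\beta$. Here $\{\alpha,\beta\}$ is a prenilpotent pair: one element of $W$ makes both roots
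positive and another makes both negative. All roots in $\N\alpha+\N\beta$ are then real.
\item[(R2)] Relations involving only $T(K)$, $x_{\alpha_i}$ and $x_{-\alpha_i}$, for a single $i$.
\item[(R3)] $n_ix_\alpha(t)n_i^{-1}=x_{s_i\alpha}(\pm t)$, where $n_i=x_{\alpha_i}(1)x_{-\alpha_i}(-1)x_{\alpha_i}(1)$.
\end{itemize}
Let $U^\pm(K)$ be generated by the positive, respectively negative, root elements, and put $B(K)=T(K)U^+(K)$. We have the
Bruhat and Birkhoff decompositions
$$
G(K)=\bigsqcup_{w\in W}B(K)wB(K)=\bigsqcup_{w\in W}U^-(K)wB(K).
$$

A \emph{word over} a $k$-algebra $R$ is a formal product of symbols $x_\alpha(t)$, $t\in R$, and $t^{h_i}$,
$t\in R^\times$. Let $N$ be a $Q$-graded integrable module with a $\cU$-stable graded lattice. Words over $R$ act on
$N_R$, with $x_\alpha(t)$ acting as $\sum t^ne_\alpha^{(n)}$. For $R=K$ this is an action of $G(K)$.

A word in negative root elements defines an element with constant term $1$ of the completed algebra
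$\widehat\cU_R=\prod_{\nu\in Q_+}(\cU^-_{-\nu}\otimes R)$. The homogeneous components of this element give the
homogeneous components of the action of the word on every $N_R$. By (\ref{L}), the map
$\cU^-_{-\nu}\to L_\Z(\lambda)_{-\nu}$ is bijective when all $\lambda_i$ are large. Hence an element of
$\widehat\cU_R$ can be read off from its values on the vectors $v_\lambda$. In particular, each $u\in U^-(K)$ has a
well-defined image in $\widehat\cU_K$, which we denote by the same letter.

\subsection{Flag ind-varieties}\label{flags}
Fix a proper subset $J\subset I$. Let $P(K)$ be generated by $B(K)$ and the elements $x_{-\alpha_j}(t)$, $j\in J$. The
flag ind-variety $\X=G/P$ is the direct limit of its Schubert varieties $X_w$, which are projective. We need only the
following two facts about it; see \cite[Chapter VII]{Ku} for $k=\C$ and \cite{Ma1}, \cite{Ma2} in general.
\begin{itemize}
\item[(X1)] The root groups and the torus act on $\X$ by morphisms, and $\X(K)=G(K)/P(K)$ for every field $K\supset k$.
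We denote the base point by $o$.
\item[(X2)] For every $w$ there is $\lambda\in\N^I$, with $\lambda_i=0$ exactly for $i\in J$, such that
$g\,o\mapsto[gv_\lambda]$ is a closed embedding of $X_w$ into the projective space of a finite-dimensional subspace of
$L_k(\lambda)$.
\end{itemize}
By the Birkhoff decomposition, for $\lambda$ as in (X2) the coefficient of $v_\lambda$ in $gv_\lambda$ is nonzero if and
only if $g\in U^-(K)P(K)$. This condition defines the \emph{big cell} $\Omega$. It is open in $\X$, and
$\Omega(K)=U^-(K)\,o$. The variety $\Omega\cap X_w$ is affine, and its ring of functions is generated by the coefficients
of $uv_\lambda$, $u\in U^-(k)$.

For a decomposable Cartan matrix, $G/P$ is a product of ind-varieties of the above kind. A product is singular as soon as
one factor is, so nothing is lost by assuming $A$ indecomposable.

We recall the Iwasawa decomposition.

\begin{lemma}\label{iwasawa}
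Let $\cO\supset k$ be a discrete valuation ring. Every $x\in\X(\cO)$ is of the form $g\,o$ for a word $g$ over $\cO$.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field, and write $B=B(K)$ and $P_i=B\cup Bs_iB$. As $\X$ is separated, it suffices to write each
element of $BwB$ as $gb$, with $g$ a word over $\cO$ and $b\in B$. For elements of $P_i$ this holds because
$P_i/B=\mathbb P^1(K)=\mathbb P^1(\cO)$ and elementary matrices over $\cO$ act transitively on this set. In general, use
induction on the length of $w$. If $w=w's_i$ with $w'$ shorter, then an element of $BwB\subset Bw'B\cdot P_i$ lies in
$g'P_i$ for a word $g'$ over $\cO$, and the previous case applies.
\end{proof}

\section{An extension of the adjoint module}\label{sec3}

In this section we construct the module in which velocities take their values. We begin with an invariant form on
$\n^-$, which exists even when $A$ is not symmetrizable.

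\begin{lemma}\label{form}
Suppose that $A$ is not of finite type. Then there exist $\mu\in Q_+$, with at least two coefficients $\ge2$, and a
nonzero symmetric $\Q$-bilinear form $\kappa:\n^-\times\n^-\to\C$ such that
$$
\kappa([x,y],z)=\kappa(x,[y,z]),\qquad \kappa(\g_{-\beta},\g_{-\beta'})=0\ \text{ for }\beta+\beta'\ne\mu.
$$
\end{lemma}

\begin{proof}
We first find a subset $I'\subset I$ and an affine matrix $A'=(a'_{ij})_{i,j\in I'}$ with $|a'_{ij}|\le|a_{ij}|$. We use
the tables of \cite[Chapter 4]{K}. If some $a_{ij}a_{ji}\ge4$ with $i\ne j$, take $A_1^{(1)}$ or $A_2^{(2)}$. If the
Dynkin diagram contains a cycle, take $A_l^{(1)}$. Otherwise the diagram is a tree with simple, double and triple edges.
As it is not of finite type, one of the following cases occurs, and we use the first that does.
\begin{itemize}
\item There is a triple edge and a third vertex: take $G_2^{(1)}$ or $D_4^{(3)}$.
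\item There are two double edges: take $C_l^{(1)}$, $A_{2l}^{(2)}$ or $D_{l+1}^{(2)}$.
\item There is a double edge and a branch vertex: take $B_l^{(1)}$ or $A_{2l-1}^{(2)}$.
\item The diagram is a path with one double edge, other than $B_l$, $C_l$, $F_4$: take $F_4^{(1)}$ or $E_6^{(2)}$.
\item The tree is simply laced and not of type $A$, $D$, $E$: take $D_l^{(1)}$ or $E_l^{(1)}$.
\end{itemize}

Let $\n'$ be the negative nilpotent subalgebra of the complex affine algebra of $A'$. Send $f_i$ to the corresponding
generator of $\n'$ for $i\in I'$, and to $0$ otherwise. This respects the Serre relations, so it defines a homomorphism
$\n^-\to\n'$ whose image spans $\n'$ over $\C$ (cf.\ \cite{M2}).

Let $r\in\{1,2,3\}$ be the order of the twist of $A'$, and let $\delta$ be its minimal positive imaginary root. By
\cite[Theorems 7.4 and 8.3]{K}, $\n'$ is a subalgebra of $\mathfrak s\otimes\C[t^{-1}]$ for a finite-dimensional simple
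Lie algebra $\mathfrak s$. Its root grading is given by the degree in $t$ together with the weight under a toral
subalgebra $\mathfrak t\subset\mathfrak s$, on which the Killing form is nondegenerate. The root space of $-r\delta$ is
$\mathfrak t\otimes t^{-r}$. Define $\kappa(x,y)$ as the coefficient of $t^{-2r}$ in the Killing product of the images of
$x$ and $y$. This form has the required properties, with $\mu=2r\delta$.
\end{proof}

\begin{proposition}\label{V}
There exist a $Q$-graded integrable $\g$-module $V$ with finite-dimensional components $V_\nu$ of weight $\nu$, a
$\cU$-stable graded lattice $V_\Z\subset V$, and a surjective graded homomorphism $\pi:V\to\g$, with the following
properties.

(i) $\pi$ is bijective in every degree which is $W$-conjugate to an element of $Q_+$.

(ii) $\pi(V_\Z)\subset\g_\Z$, with equality in degree $0$ and in the degrees of real roots. We denote by
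$\tilde e_\alpha$, $\tilde f_i$, $h_i$ the preimages of $e_\alpha$, $f_i$, $h_i$ in these degrees.

(iii) The sum $V_\Z^-$ of the components of $V_\Z$ with degrees in $-Q_+\setminus\{0\}$ equals
$\sum_i\cU^-\tilde f_i$.

(iv) If $A$ is not of finite type, then $M=\ker\pi$ has a nonzero component $M_\nu$ such that all coefficients of $\nu$
are negative.
\end{proposition}

\begin{proof}
\emph{Step 1: a module without the Serre relations.}
Let $\cF$ be the free associative $\Q$-algebra on the $f_i$. Let $\widetilde V^-$ be the free left $\cF$-module on
symbols $\tilde f_i$ of degree $-\alpha_i$, and put $\widetilde V=\bb\oplus\widetilde V^-$. We define operators on
$\widetilde V$ as follows.
\begin{itemize}
\item $h_i$ acts in degree $\nu$ by $\langle\nu,h_i\rangle$.
\item $f_i$ acts on $\widetilde V^-$ by multiplication and on $\n^+$ by the bracket, which takes values in $\bb$. For
$h\in\h$ we put $f_i\,h=\langle\alpha_i,h\rangle\tilde f_i$.
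\item $e_i$ acts on $\bb$ by the bracket. On $\widetilde V^-$ it is defined recursively by
$e_i\tilde f_j=\delta_{ij}h_i$ and $e_i(f_jx)=f_j(e_ix)+\delta_{ij}h_ix$ for $x\in\widetilde V^-$.
\end{itemize}
Define $\pi:\widetilde V\to\g$ to be the identity on $\bb$, and put
$$
\pi(f_{i_1}\cdots f_{i_n}\tilde f_j)=(\operatorname{ad}f_{i_1})\cdots(\operatorname{ad}f_{i_n})f_j.
$$
By induction on $n$, $\pi$ commutes with all the operators. Its kernel $\widetilde M$ lies in $\widetilde V^-$, in
degrees of height at least $2$.

The first three relations in (\ref{rel}) hold for degree reasons. The fourth holds on $\widetilde V^-$ by definition.
For $x\in\bb$, the element $([e_i,f_j]-\delta_{ij}h_i)x$ lies both in $\widetilde M$ and in
$\bb\oplus\sum\Q\tilde f_l$, so it vanishes. Thus (\ref{rel}), and hence (\ref{serre}), hold on $\widetilde V$.

\emph{Step 2: the module $V$.}
The operator $E_{ij}$ annihilates $\bb$ and commutes with $\cF$. As $\widetilde V=\cF\,\bb$, it is zero. Put
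$$
M'=\sum_i\cF f_i\tilde f_i+\sum_{i\ne j}\cF F_{ij}\widetilde V\ \subset\ \widetilde M.
$$
We have $e_l(f_i\tilde f_i)=0$, since $\widetilde M$ vanishes in degree $\alpha_l-2\alpha_i$. Together with (\ref{rel})
and (\ref{serre}), this shows that $M'$ is stable under all the operators. Hence $V=\widetilde V/M'$ is a $\g$-module,
and $\pi$ descends to it.

The module $V$ is generated by $\h$, and $e_i^2\h=f_i^2\h=0$ in $V$. As $\operatorname{ad}e_i$ and
$\operatorname{ad}f_i$ are locally nilpotent on $\g$, it follows that $V$ is integrable \cite[Lemma 3.4]{K}. Therefore
the set of degrees of the submodule $M=\widetilde M/M'$ is $W$-stable. It is contained in $-Q_+\setminus\{0\}$, which
proves (i).

\emph{Step 3: the lattice.}
Put $\bb_\Z=\bb\cap\cU$ and $C=\bb_\Z\oplus\sum\Z\tilde f_i$, and define
$$
V_\Z=\bb_\Z\oplus\sum_i\cU^-\tilde f_i.
$$
This is a graded lattice which satisfies (iii) and $\pi(V_\Z)\subset\g_\Z$. All degrees of $V$ lie in $Q_+\cup-Q_+$, and
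$V_{-n\alpha_i}=0$ for $n\ge2$. Hence $f_i^{(n)}\bb\subset\bb\oplus\Q\tilde f_i$. The map $\pi$ is injective on
$C\otimes\Q$, and $C$ is the preimage of $\g_\Z$ in this space. It follows that $f_i^{(n)}\bb_\Z\subset C$ and
$\cU^0\cU^+C\subset C$. Consequently $V_\Z=\cU^-C=\cU C$ is $\cU$-stable. The equality in (ii) is clear in the degrees
$0$ and $\alpha_i$. It extends to all real roots by the action of the elements $n_i$, which preserve both lattices.

\emph{Step 4: the kernel.}
Suppose that $A$ is not of finite type, and take $\kappa$ and $\mu$ from Lemma \ref{form}. Define a $\Q$-linear map
$\varphi:\widetilde V^-\to\C$ by
$$
\varphi(\tilde f_i)=0,\qquad\varphi(f_ix)=\kappa(f_i,\pi x)\quad(x\in\widetilde V^-).
$$
It vanishes in all degrees other than $-\mu$. We claim that, for a Lie monomial $y\in\cF$ of length $\ell(y)$ with image
$\bar y\in\n^-$,
\begin{equation}\label{phi}
\varphi(yx)=\ell(y)\,\kappa(\bar y,\pi x)\qquad(x\in\widetilde V^-).
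\end{equation}
For $\ell(y)=1$ this is the definition. If it holds for $y$ and $z$, then
\begin{align*}
\varphi([y,z]x)&=\ell(y)\,\kappa(\bar y,[\bar z,\pi x])-\ell(z)\,\kappa(\bar z,[\bar y,\pi x])\\
&=(\ell(y)+\ell(z))\,\kappa([\bar y,\bar z],\pi x),
\end{align*}
and the claim follows.

Next we check that $\varphi(M')=0$. By definition $\varphi(f_l\widetilde M)=0$ for all $l$, so only the elements
$f_i\tilde f_i$ and $F_{ij}x$ need to be considered. If $x\in\widetilde V^-$, then $\varphi(F_{ij}x)=0$ by (\ref{phi}).
If $x\in\bb$ is homogeneous, then the degree of $F_{ij}x$ has at most one coefficient $\le-2$, so it differs from $-\mu$.
The same is true of the degree of $f_i\tilde f_i$.

Since $\kappa$ is nonzero and invariant, and the $f_i$ generate $\n^-$, there are $i\in I$ and a Lie monomial $y$ with
$\kappa(f_i,\bar y)\ne0$. Choose $x\in\widetilde V^-$ with $\pi x=\bar y$, and put $m=f_ix+y\tilde f_i$. Then
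$\pi m=[f_i,\bar y]+[\bar y,f_i]=0$. On the other hand, by (\ref{phi}) and the symmetry of $\kappa$,
$$
\varphi(m)=(1+\ell(y))\,\kappa(f_i,\bar y)\ne0.
$$
Hence $M\ne0$.

Finally, choose a degree $\nu$ of $M$ with maximal support. If the support is not $I$, some vertex $i$ outside it is
adjacent to it. Then $\langle\nu,h_i\rangle>0$, and $s_i\nu$ is a degree of $M$ with larger support. This contradiction
proves (iv).
\end{proof}

\begin{example}
If $a_{ij}\le-2$ and $a_{ji}\le-2$, then $M'$ vanishes in degree $-\alpha_i-\alpha_j$. So
$f_i\tilde f_j+f_j\tilde f_i$ is a nonzero element of $M$: the identity $[f_i,f_j]+[f_j,f_i]=0$ does not lift to $V$.
\end{example}

\section{Velocities of arcs}\label{sec4}

Fix $V$ as in Proposition \ref{V}. We first lift the logarithmic derivative from $\g$ to $V$. All derivations below are
$k$-linear. If $D$ is a derivation of a field $K$ and $g$ is an operator on $L_K(\lambda)$, then $D(g)$ denotes the
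operator obtained by applying $D$ to the matrix of $g$ in a basis of $L_\Z(\lambda)$.

\begin{lemma}\label{cocycle}
Let $D$ be a derivation of a field $K\supset k$. There is a unique map $c_D:G(K)\to V_K$ such that
\begin{equation}\label{c}
\begin{gathered}
c_D(gg')=c_D(g)+g\,c_D(g'),\\
c_D(x_\alpha(t))=D(t)\,\tilde e_\alpha,\qquad c_D(t^{h_i})=t^{-1}D(t)\,h_i.
\end{gathered}
\end{equation}
Moreover, on every $L_K(\lambda)$ we have
\begin{equation}\label{log}
\pi(c_D(g))=D(g)g^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The formulas (\ref{c}) define $c_D$ on the free group on the generators. There (\ref{log}) holds, because it holds for
the generators and both sides satisfy the same cocycle identity. We must show that $c_D(\rho)=0$ for each defining
relator $\rho$.

If $\rho$ is of kind (R1), then $c_D(\rho)$ has components only in degrees belonging to $\N\alpha+\N\beta$. By
Proposition \ref{V}(i), $\pi$ is bijective in these degrees. If $\rho$ is of kind (R2), only the degrees $0$ and
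$\pm\alpha_i$ occur. If $\rho$ is of kind (R3), only the degree $s_i\alpha$ occurs, since $c_D(n_i)=0$. In each case
$c_D(\rho)$ is therefore a $K$-linear combination of the $h_i$ and of elements $\tilde e_\gamma$ with $\gamma$ real.

By (\ref{log}), the same combination of the $h_i$ and the $e_\gamma$ acts as zero on every $L_K(\lambda)$. So does each
of its homogeneous components. The $h_i$ act on the vectors $v_\lambda$ by linearly independent functions of $\lambda$.
Each $e_\gamma$ acts nontrivially on $L_K(1,\dots,1)$, being conjugate to some $\pm f_i$. Hence all coefficients vanish.
\end{proof}

Write $V=V'\oplus V''$, where $V'$ is the sum of the components of degree $\sum\nu_i\alpha_i$ with
$\sum_{i\notin J}\nu_i<0$, and $V''$ is the sum of the remaining components. The group $U^-(K)$ preserves $V'_K$. The
group $P(K)$ preserves $V''_K$, and $c_D(P(K))\subset V''_K$, as one sees on generators.

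Let $x=g\,o\in\Omega(K)$. Then $gV''_K=uV''_K$ for some $u\in U^-(K)$, and therefore
$$
V_K=V'_K\oplus gV''_K.
$$
We define $\omega_D(x)\in V'_K$ as the first component of $c_D(g)$ in this decomposition. It does not change when $g$ is
multiplied on the right by an element of $P(K)$, so it depends only on $x$.

The formulas (\ref{c}) give the following rule. Let $D_1,\dots,D_d$ be derivations of $K$, and let $D$ be a derivation
of a field $K'\supset K$ with $D|_K=\sum a_iD_i$, $a_i\in K'$. Then
\begin{equation}\label{linear}
\omega_D(x)=\sum a_i\,\omega_{D_i}(x)\qquad(x\in\Omega(K)).
\end{equation}

A word representing a regular family of points of $\Omega$ may have poles in its entries. The next lemma shows that
these poles cancel in $\omega_D$.

\begin{lemma}\label{dvr}
Let $\cO\supset k$ be a discrete valuation ring with fraction field $K$ and residue field $\bar K$, and let a bar denote
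reduction. Let $D$ be a derivation of $\cO$, and let $x=g\,o\in\Omega(\cO)$, where $g$ is a word over $\cO$.

(i) We have $\omega_D(x)\in V'_\cO$. Its reduction is the first component of $\overline{c_D(g)}$ in the decomposition
$V_{\bar K}=V'_{\bar K}\oplus\bar gV''_{\bar K}$.

(ii) If $D$ preserves the maximal ideal and induces the derivation $\bar D$ of $\bar K$, then
$\overline{\omega_D(x)}=\omega_{\bar D}(\bar x)$.
\end{lemma}

\begin{proof}
By (\ref{c}) we have $c_D(g)\in V_\cO$, and in the situation of (ii) we have $\overline{c_D(g)}=c_{\bar D}(\bar g)$.
Both assertions thus follow from the equality
\begin{equation}\label{split}
V_\cO=V'_\cO\oplus gV''_\cO,
\end{equation}
which we now prove.

Since $\bar x\in\Omega(\bar K)$, there is $\bar p\in P(\bar K)$ with $\bar g\bar p\in U^-(\bar K)$. Write $\bar p$ as a
word in the generators of $P(\bar K)$ and lift its entries to $\cO$. The resulting word $p$ satisfies
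$pV''_\cO=V''_\cO$. Replacing $g$ by $gp$, we may assume that $\bar g\in U^-(\bar K)$.

Now, for every $\lambda\in\N^I$, the coefficient $\chi_\lambda$ of $v_\lambda$ in $gv_\lambda$ is a unit of $\cO$. Taking
$\lambda=(1,\dots,1)$ and using the Birkhoff decomposition, we get $g=ub$ with $u\in U^-(K)$ and $b\in B(K)$. Then
$$
uv_\lambda=\chi_\lambda^{-1}gv_\lambda\in L_\cO(\lambda)\quad\text{for all }\lambda.
$$
By Subsection \ref{groups}, $u$ lies in $\widehat\cU_\cO$, and hence so does $u^{-1}$. Therefore $uV_\cO=V_\cO$ and
$uV'_\cO=V'_\cO$, so that $V_\cO=V'_\cO\oplus uV''_\cO$. Finally,
$$
uV''_\cO=V_\cO\cap uV''_K=V_\cO\cap gV''_K=gV''_\cO,
$$
which gives (\ref{split}).
\end{proof}

\begin{definition}
An \emph{arc} is an element $x\in\X(k[[s]])$ whose closed point is $o$. It lies in $\Omega(k[[s]])$, so
$\omega_{d/ds}(x)\in V'_{k[[s]]}$ by Lemmas \ref{iwasawa} and \ref{dvr}. The \emph{velocity} $\vel(x)\in V'_k$ is the
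value of this element at $s=0$.
\end{definition}

\begin{theorem}\label{chain}
Let $F\in\X(S_d)$ have closed point $o$. There is a linear map $\tau_F:k^d\to V'_k$ such that, for all
$\eta_1,\dots,\eta_d\in sk[[s]]$, the arc $F(\eta)$ obtained by the substitution $y_i=\eta_i(s)$ satisfies
$$
\vel(F(\eta))=\tau_F\bigl(\eta_1'(0),\dots,\eta_d'(0)\bigr).
$$
\end{theorem}

\begin{proof}
Let $S$ be a regular local $k$-algebra, $D$ a derivation of $S$, and $x\in\Omega(S)$. Apply Lemmas \ref{iwasawa} and
\ref{dvr}(i) to the localizations of $S$ at all primes of height one. Since $S$ is normal and $V'_\Z$ is free, we obtain
$\omega_D(x)\in V'_S$. Suppose moreover that $z$ belongs to a regular system of parameters and $Dz=0$. Then Lemma
\ref{dvr}(ii), applied to $S_{(z)}$, shows that the formation of $\omega_D(x)$ commutes with passage to the regular local
ring $S/(z)$.

In particular, $\omega_i:=\omega_{\partial/\partial y_i}(F)$ lies in $V'_{S_d}$. Now regard $F$ as a point over
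$S=k[[y_1,\dots,y_d,s]]$, and put
$$
z_i=y_i-\eta_i(s),\qquad D=\frac{\partial}{\partial s}+\sum_i\eta_i'(s)\frac{\partial}{\partial y_i}.
$$
The elements $z_1,\dots,z_d,s$ form a regular system of parameters, and $Dz_i=0$. By (\ref{linear}),
$\omega_D(F)=\sum\eta'_i(s)\,\omega_i$. Reducing successively modulo $z_1,\dots,z_d$, we find
$$
\omega_{d/ds}(F(\eta))=\sum_i\eta_i'(s)\,\omega_i(\eta(s)).
$$
Put $s=0$. The map $\tau_F(a_1,\dots,a_d)=\sum a_i\,\omega_i(0)$ has the required property.
\end{proof}

\section{Singularities of flag ind-varieties}\label{sec5}

If $A$ is of finite type, then $\X$ is a smooth projective variety. The main result of the paper describes all other
cases. Recall that a curve is \emph{seminormal} at a point if its completed local ring there is isomorphic to
$k[[y_1,\dots,y_r]]/(y_iy_j,\ i\ne j)$ for some $r\ge1$.

\begin{theorem}\label{main}
Let $A$ be an indecomposable generalized Cartan matrix which is not of finite type, and let $\X=G/P$ with $P\ne G$.

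(i) $\X$ is singular at every point. In particular, no nonempty open subset of $\X$ is a direct limit of smooth
varieties. More precisely, there is a closed embedding of the cuspidal cubic $\operatorname{Spec}k[s^2,s^3]$ into the big
cell, sending the cusp to $o$, which has no smooth hull at the cusp.

(ii) Assume $\operatorname{char}k=0$, and let $z$ be a point of a curve $Z$. Then $Z$ is seminormal at $z$ if and only if
every morphism from a neighbourhood of $z$ to $\X$ has a smooth hull at $z$.
\end{theorem}

\begin{proof}
For $N\ge2$ put $C_N=\operatorname{Spec}(k+s^Nk[s])$. A morphism $C_N\to\Omega$ which sends the singular point to $o$
defines an arc, through the inclusion $k+s^Nk[s]\subset k[[s]]$. By Lemma \ref{curves} below, there is a closed embedding
$\psi_2:C_2\to\Omega$ whose arc has nonzero velocity. By the same lemma, in characteristic zero there is for every $N$ a
morphism $\psi_N:C_N\to\Omega$ whose arc has nonzero velocity.

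(i) Suppose that $\psi_2$ has a smooth hull at the cusp. Then its arc equals $F(\eta)$ for some $F\in\X(S_d)$ and
$\eta_i\in s^2k[[s]]$. By Theorem \ref{chain} its velocity is zero, a contradiction. So $\X$ is singular at $o$. As
$G(k)$ acts transitively, $\X$ is singular everywhere.

(ii) Let $R=\widehat\cO_{Z,z}$, with maximal ideal $\mathfrak m$. Let $\widetilde R=\prod_{l=1}^rk[[s_l]]$ be its
normalization and $\jj$ the Jacobson radical of $\widetilde R$. Seminormality means that $R=k+\jj$.

Assume that $R=k+\jj$, and let $f\in\X(R)$. After a translation, its closed point is $o$. By Lemma \ref{iwasawa}, the
restriction of $f$ to the $l$-th branch is $g_l(s_l)\,o$ for a word $g_l$. Since $g_l(0)$ fixes $o$, we may replace $g_l$
by $g_l\,g_l(0)^{-1}$ and assume that $g_l(0)=1$ in $G(k)$. Put
$$
F=g_1(y_1)\cdots g_r(y_r)\,o\in\X(S_r).
$$
The image of $F$ under $S_r\to R$, $y_l\mapsto s_l$, agrees with $f$ on every branch. As $R$ is reduced, it equals $f$.
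Thus a smooth hull exists.

Assume now that $R\ne k+\jj$, and choose $N\ge2$ with $\jj^N\subset R$. The map $\mathfrak m\to\jj/\jj^2$ is not
surjective. Indeed, otherwise $\jj=\mathfrak m+\jj^n$ for all $n$, by induction, and so $\jj\subset R$. Hence there are
$b_1,\dots,b_r\in k$, not all zero, such that
\begin{equation}\label{dep}
\sum_lb_l\,q_l'(0)=0\quad\text{for all }q=(q_1,\dots,q_r)\in\mathfrak m.
\end{equation}
We may assume $b_1\ne0$. Choose a function $s$ on the normalization of an affine neighbourhood of $z$ such that
$s\equiv(s_1,0,\dots,0)$ modulo $\jj^2$. The powers $s^N,\dots,s^{2N-1}$ lie in $R$, hence in $\cO_{Z,z}$. They define a
morphism from a neighbourhood of $z$ to $C_N$. Let $f$ be its composition with $\psi_N$, and let $x_1,\dots,x_r$ be the
arcs induced by $f$ on the branches.

By Theorem \ref{chain} with $d=1$, we have $\vel(x_1)\ne0$ and $\vel(x_l)=0$ for $l>1$. If $f$ had a smooth hull at $z$,
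then Theorem \ref{chain} and (\ref{dep}) would give $\sum b_l\vel(x_l)=0$. This is impossible, and the theorem is proved.
\end{proof}

It remains to construct the morphisms $\psi_N$. Write $u_i(a)=x_{-\alpha_i}(a)$, and let $\Gamma\subset U^-(k(s))$ be the
group generated by all $u_i(a)$, $a\in k[s]$. Let $\Gamma_n$ be the subgroup of elements whose image in
$\widehat\cU_{k[s]}$ is congruent to $1$ modulo $s^n$. For $\gamma\in\Gamma$ the element $c_{d/ds}(\gamma)$ lies in
$V^-_{k[s]}$. We denote its value at $s=0$ by $\theta(\gamma)\in V_k^-$. We shall use four properties of $\theta$.
\begin{itemize}
\item[(a)] $\theta$ is additive on $\Gamma_1$. Indeed, $\Gamma_1$ acts on $V_{k[s]}$ as the identity modulo $s$.
\item[(b)] By (\ref{c}), $\theta(\gamma(a(s)))=a'(0)\,\theta(\gamma)$ for $a\in sk[s]$, and
$\theta(u_j(t)\gamma u_j(-t))=u_j(t)\,\theta(\gamma)$ for $t\in k$.
\item[(c)] By (\ref{log}), $\pi(c_{d/ds}(\gamma))=\gamma'\gamma^{-1}$ in $\widehat\cU_{k[s]}$. In particular,
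$\gamma\equiv1+s\,\pi(\theta(\gamma))$ modulo $s^2$ for $\gamma\in\Gamma_1$.
\item[(d)] By Lemma \ref{dvr}(i), for $\gamma\in\Gamma_1$ the velocity of the arc $\gamma\,o$ is the first component of
$\theta(\gamma)$ in $V'_k\oplus V''_k$.
\end{itemize}

\begin{lemma}\label{onto}
$\theta(\Gamma_1)=V_k^-$.
\end{lemma}

\begin{proof}
By (a) and (b), $\theta(\Gamma_1)$ is a vector subspace stable under all $u_j(t)$, $t\in k$. As $k$ is infinite, it is
stable under all $f_j^{(n)}$. It contains $\tilde f_i=\theta(u_i(s))$. Now apply Proposition \ref{V}(iii).
\end{proof}

\begin{lemma}\label{curves}
Suppose that $A$ is not of finite type. Let $N=2$, or let $\operatorname{char}k=0$ and $N\ge2$. Then there is a morphism
$\psi_N:C_N\to\Omega$, sending the singular point to $o$, whose arc has nonzero velocity. For $N=2$ it can be chosen to
be a closed embedding.
\end{lemma}

\begin{proof}
Take $\nu$ as in Proposition \ref{V}(iv). Since $J\ne I$, we have $M_\nu\subset V'$. Choose a vector $m\in M_\nu$ which
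is primitive in the lattice $V_\Z$. Its image in $V'_k$, still denoted by $m$, is nonzero in every characteristic, and
$\pi(m)=0$. By Lemma \ref{onto} there is $\gamma\in\Gamma_1$ with $\theta(\gamma)=m$. By (c), $\gamma\in\Gamma_2$.

Suppose that $\operatorname{char}k=0$, and that we have found $\gamma\in\Gamma_n$, $n\ge2$, with $\theta(\gamma)=m$.
Write $\gamma\equiv1+s^n\xi$ modulo $s^{n+1}$. The coefficient of $s^{n-1}$ in $\gamma'\gamma^{-1}$ is $n\xi$, so (c)
gives $\xi=\pi(v)$ for some $v\in V_k^-$. Choose $\gamma_1\in\Gamma_1$ with $\theta(\gamma_1)=-v$. By (a)--(c), the
element $\gamma(s)\gamma_1(s^n)$ lies in $\Gamma_{n+1}$, and $\theta$ takes the value $m$ on it.

Thus in all cases there is $\gamma\in\Gamma_N$ with $\theta(\gamma)=m$. By (d), $\vel(\gamma\,o)=m\ne0$. The morphism
$s\mapsto\gamma(s)\,o$ maps $\mathbb A^1$ into $\Omega\cap X_w$ for some $w$. For $\lambda$ as in (X2), its coordinates
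are the coefficients of $\gamma v_\lambda$. These lie in $k+s^Nk[s]$, so the morphism factors through $C_N$. This defines
$\psi_N$.

Finally, let $N=2$. Choose $i\notin J$ and $j\ne i$ with $a_{ij}\ne0$. The elements $f_jf_i$ and $f_if_j$ form a basis
of $\cU^-$ in degree $-\alpha_i-\alpha_j$. By (\ref{L}), for every $\lambda$ with $\lambda_i>0$ the coefficients of $f_i$
and of $f_jf_i$ in $\gamma$ occur among the coefficients of $\gamma v_\lambda$. Both lie in $s^2k[s]$. For
$a,b\in s^2k[s]$ consider the elements
\begin{align*}
u_i(a)&=1+af_i+(\text{terms of height}\ge2),\\
u_j(1)u_i(b)u_j(-1)u_i(-b)&=1+b\,[f_j,f_i]+(\text{terms of height}\ge3).
\end{align*}
They lie in $\Gamma_2$, and $\theta$ vanishes on them by (b). Multiplying $\gamma$ by an element of the first kind, we
make the coefficient of $f_i$ equal to $s^2$. Multiplying next by an element of the second kind, we keep this coefficient
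and make that of $f_jf_i$ equal to $s^3$. The morphism $\psi_2$ attached to the new $\gamma$ is surjective on rings of
functions, so it is a closed embedding.
\end{proof}

\begin{remark}
The characteristic entered only through the division by $n$ in the last proof. So in any characteristic a morphism from
a seminormal curve to $\X$ has a smooth hull at every point. We do not know whether the converse implication in Theorem
\ref{main}(ii) always holds in positive characteristic.
\end{remark}

We conclude with three consequences. In the first two, $k=\C$ and $A$ is not of finite type.

\begin{corollary}\label{smooth}
Embed a Schubert variety $X_w$ in a projective space as in (X2). No real $C^\infty$-submanifold of this space which is
contained in $X_w$ contains a neighbourhood of the cusp of the cubic $\psi_2(C_2)$.
\end{corollary}

\begin{proof}
Let $Y$ be such a submanifold, with local coordinates $y_1,\dots,y_d$ centred at $o$. Taylor expansion of the functions
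on $\Omega\cap X_w$ defines a point $F\in\X(S_d)$. For small real $s$, the parametrization $s\mapsto\gamma(s)\,o$ of the
cubic is a $C^\infty$-path in $Y$ with zero derivative at $0$. Its Taylor series $\eta$ thus satisfies $\eta'(0)=0$ and
$F(\eta)=\gamma\,o$. As $\vel(\gamma\,o)\ne0$, this contradicts Theorem \ref{chain}.
\end{proof}

\begin{corollary}
Let $A$ be symmetrizable. The minimal Kac--Moody group $G$ and its subgroup $U^-$, with the ind-group structures of
\cite[\S\S7.3, 7.4]{Ku}, are singular at every point.
\end{corollary}

\begin{proof}
For these structures the maps $U^-\to G\to G/B$ are morphisms, and their composition is an isomorphism onto the big cell.
So $\psi_2$ lifts to $U^-$ and to $G$. A smooth hull for either lift would give one for $\psi_2$.
\end{proof}

Lastly, let $k$ be arbitrary again, and let $A$ be an indecomposable generalized Cartan matrix on a countably infinite
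set $I$, with $J\ne I$. Exhaust $I$ by finite connected subsets $I_1\subset I_2\subset\dots$ with $I_1\not\subset J$. The
flag ind-variety $\X_n$ attached to $A|_{I_n}$ and $J\cap I_n$ is a union of Schubert varieties of $\X_{n+1}$. Put
$\X=\varinjlim\X_n$.

\begin{corollary}
If all matrices $A|_{I_n}$ are of finite type, then $\X$ is a direct limit of smooth projective varieties. Otherwise $\X$
is singular at every point. In particular, if $I\setminus J$ is a single vertex, then $\X$ is either singular everywhere
or isomorphic to one of the standard ind-Grassmannians of \cite{PT}.
\end{corollary}

\begin{proof}
The first assertion is clear. Suppose that $A|_{I_n}$ is not of finite type. A smooth hull in $\X$ for the cubic in
$\X_n$ would lie in the big cell $\Omega$ of some $\X_{n'}$, $n'\ge n$. By Theorem \ref{main}(i) and homogeneity, it
therefore suffices to retract $\Omega$ onto the big cell of $\X_n$.

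Let $t\in k^\times$ act on $L_k(\lambda)$ in degree $-\sum\nu_i\alpha_i$ by $t^e$, where $e=\sum_{i\notin I_n}\nu_i$.
This action fixes $v_\lambda$ and normalizes the root groups, so it preserves each $\Omega\cap X_w$. Its limit at $t=0$
is a linear projection, and hence defines an endomorphism of each $\Omega\cap X_w$. On a point $u\,o$, $u\in U^-(k)$, the
projection deletes from $u$ the root elements whose roots are not supported on $I_n$. It is thus the required retraction.

Now let $I\setminus J$ be a single vertex and let all $A|_{I_n}$ be of finite type. For large $n$ they are of classical
type, so $\X_n$ is a Grassmannian or an isotropic Grassmannian, and $\dim\X_n\to\infty$. The embeddings induce
isomorphisms of Picard groups, because the fundamental weight of the marked vertex restricts to the fundamental weight of
the same vertex. By \cite[Theorem 2]{PT}, the direct limit of any such chain is a standard ind-Grassmannian.
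\end{proof}

\end{document}
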